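\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Cb}{\mathbf{C}}
\newcommand{\MCG}{\mathfrak{G}}
\newcommand{\dgcatt}{\mathsf{dgcat}^{(2)}}
\newcommand{\Hmot}{\mathsf{Hmo}^{(2)}}
\newcommand{\IRHom}{R\underline{\operatorname{Hom}}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
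\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\holim}{holim}

\title{Ideal polygons and topological Fukaya categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dyckerhoff and Kapranov attach a $2$-periodic dg-category to a triangulated marked surface and show
that it is independent of the triangulation up to essentially unique Morita equivalence. We give a
short proof of their theorem which does not pass from one triangulation to another. The ideal
polygons in the universal cover, taken modulo deck transformations, form a single cyclic set, and
every triangulation spans a cyclic subset with a Morita equivalent dg-category.

Harer's contractibility theorem is not used, and the mapping class group acts strictly, by
dg-automorphisms. The argument applies to every cyclic $2$-Segal object.
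\end{abstract}

\tableofcontents

\numberwithin{equation}{section}
\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

This paper derives the invariance of the topological Fukaya category from one elementary fact: a
marked surface is a quotient of a polygon, usually one with infinitely many vertices.

Dyckerhoff and Kapranov \cite{DK} associate a $2$-periodic dg-category $\E^I$ to every finite
cyclically ordered set $I$, to be thought of as the set of vertices of a polygon. Given a
triangulation $\Tc$ of an oriented marked surface $(S,M)$, they glue the categories of its triangles
into a dg-category $L\E^\Tc$, which corepresents systems of exact triangles of shape $\Tc$. Their
main theorem states that $L\E^\Tc$ is coherently independent of $\Tc$, and hence carries an action of
the mapping class group. Two examples suggest a direct reason for this.

\begin{ex}
Let $S$ be a polygon and $M$ its set of vertices. Each triangle of each triangulation is a subset of
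$M$, so all the categories $L\E^\Tc$ map to the same category $\E^M$. Once these maps are known to be
Morita equivalences, no coherence remains to be checked.
\end{ex}

\begin{ex}
Let $S$ be a sphere with three marked points. Then $S-M$ is the quotient of the hyperbolic plane by
the level $2$ congruence subgroup $\pi\subset PSL_2(\ZZ)$. We view the plane as an ideal polygon with
vertex set $P=\mathbb{P}^1(\mathbb{Q})$. Each triangle of each triangulation of $(S,M)$ gives a
$\pi$-orbit of subsets of $P$, and the mapping class group $S_3=PSL_2(\ZZ)/\pi$ visibly acts on such
orbits.
\end{ex}

For any $(S,M)$, the lifts of the marked points to the universal cover of $S-M$ form a cyclically
ordered set $P$ with an action of the fundamental group $\pi$. Let $\Lambda^P$ be the cyclic simplex
with vertex set $P$. We glue the categories $\E^I$ over the cyclic set $\Lambda^P/\pi$ and call the
result $\F^{(S,M)}$. No triangulation is involved, and the mapping class group acts on $\F^{(S,M)}$ by
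dg-automorphisms. The theorem of \cite{DK} then comes down to a statement about one triangulation at a
time: the tautological functor
\[
L\E^\Tc\lra \F^{(S,M)}
\]
is a Morita equivalence (Theorem \ref{thm:main}). The proof has three steps.
\begin{enumerate}
\item[(1)] Cutting a polygon along a diagonal presents $\E^I$ as a homotopy pushout.
\item[(2)] The lifted triangles form a tree. Attaching them one at a time and applying (1) proves the
statement on the universal cover.
\item[(3)] The group $\pi$ acts freely on the simplices of $\Lambda^P$ outside the lifted
triangulation, so the statement passes to the quotient.
\end{enumerate}

The proof in \cite{DK} moves between triangulations by flips. To show that the result is coherently
independent of the moves, it assembles all polygonal subdivisions of the surface into a complex of
Stasheff polytopes and invokes Harer's theorem \cite{Harer} that this complex is contractible. The
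same input underlies the later treatments \cite{DKcrossed, DA1} and the $A_\infty$-construction of
Haiden, Katzarkov and Kontsevich \cite{HKK}. Steps (2) and (3) replace it, and they produce a strict
action in place of a homotopy coherent one. Step (1) is due to \cite{DK}, and we keep its reduction to
linear quivers. There it rests on Takahashi's description of graded matrix factorizations
\cite{Takahashi} and on the path space criterion of \cite{HSS}. Here one Hom-complex and one exact
sequence suffice. We take the definitions from \cite{DK}, but assume none of the results proved there.

Comparing every presentation with one intrinsic category is also the strategy of the symplectic
approaches. See Ganatra, Pardon and Shende \cite{GPS} and, for surfaces with dg coefficients, the
recent work of Mamaev \cite{Mamaev}. In those approaches the intrinsic category must first be built
from Liouville forms, perturbations of Lagrangians and counts of polygons. The set $P$ is the Farey
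set of Fock and Goncharov \cite{FG}, and the idea of trading triangulations for $\pi$-equivariant data
on $P$ comes from their treatment of moduli of local systems. Matrix factorizations over infinite
cyclically ordered sets, their relation to ideal triangulations of the hyperbolic plane, and orbit
categories of them were studied in cluster theory by Igusa and Todorov \cite{IT1, IT2, IT3}. What we
add is the cyclic set $\Lambda^P/\pi$ and its comparison with a triangulation, Theorem
\ref{thm:anodyne}.

\numberwithin{equation}{subsection}

\section{Background on dg-categories and cyclic sets}

\subsection{The Morita model structure}

Fix a field $\kk$, and let $\dgcatt$ be the category of small $\kk$-linear differential
$\ZZ/2$-graded categories. A \emph{Morita equivalence} is a dg-functor inducing an equivalence of
derived categories of dg-modules. We use the following standard facts \cite{Keller, Tabuada, Toen};
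for the passage to $\ZZ/2$-gradings see \cite[\S 5.1]{Dcompact}.
\begin{enumerate}
\item[(D1)] The Morita equivalences are the weak equivalences of a combinatorial model structure on
$\dgcatt$. Freely adjoining an object or a closed morphism is a cofibration. We write $\Hmot$ for the
homotopy category and $\Map$ for the derived mapping spaces.
\item[(D2)] A dg-functor $\Ac\to\Bc$ is a Morita equivalence if it is a quasi-isomorphism on
Hom-complexes and every object of $\Bc$ lies in the triangulated subcategory of $D(\Bc)$ generated by
the image of $\Ac$.
\item[(D3)] Let $\Ac$ be \emph{perfect}, i.e., quasi-equivalent by the Yoneda embedding to its
category of perfect modules. Then To\"en's internal Hom $\IRHom(-,\Ac)$ inverts Morita equivalences
and takes homotopy colimits to homotopy limits.
\end{enumerate}

\subsection{Cyclic simplices and their supports}

For a nonempty finite cyclically ordered set $I$, let $\Q^I$ be the path category of the oriented
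cycle with vertex set $I$, and let $w_i\colon i\to i$ be the path going around once. Following
Drinfeld \cite{Drinfeld}, we take these sets as the objects of Connes' cyclic category $\Lambda$. A
morphism $I\to J$ is a functor $f\colon\Q^I\to\Q^J$ with $f(w_i)=w_{f(i)}$ for all $i$. A \emph{cyclic
set} is a presheaf of sets on $\Lambda$. Its elements are called simplices, and $\Lambda^I$ denotes
the presheaf represented by $I$.

A simplex of $\Lambda^I$ is a functor to $\Q^I$. Its \emph{support} is the set of objects in its
image. If $J\subset I$ has the induced cyclic order, then $\Q^J$ is the full subcategory of $\Q^I$ on
$J$. Hence $\Lambda^J$ is the cyclic subset of $\Lambda^I$ formed by the simplices supported in $J$.
For a possibly infinite cyclically ordered set $P$, we put
\[
\Lambda^P=\bigcup_{I\subset P\text{ finite}}\Lambda^I .
\]
Automorphisms of $P$ act on $\Lambda^P$. If one of them fixes a simplex, it fixes the support of that
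simplex pointwise.

A decomposition $I=I'\cup I''$ is called a \emph{cut} if $I$ can be numbered $0,1,\dots,n$ in cyclic
order so that
\begin{equation}\label{eq:cut}
I'=\{0,1,\dots,m\},\qquad I''=\{0,m,m+1,\dots,n\},\qquad 1\le m\le n .
\end{equation}
The numbering may start anywhere, so every diagonal of the polygon $I$ defines a cut. Looking at
supports, we see that $\Lambda^{I'}\cap\Lambda^{I''}=\Lambda^{I'\cap I''}$. A cut therefore gives an
injection
\begin{equation}\label{eq:cutmap}
\Lambda^{I'}\sqcup_{\Lambda^{I'\cap I''}}\Lambda^{I''}\lra\Lambda^I .
\end{equation}

\subsection{The 2-coSegal condition}

Let $\Cb$ be a combinatorial model category or the opposite of one, and let
$X\colon\Lambda\to\Cb$, $I\mapsto X^I$, be a cocyclic object. For a cyclic set $K$, put
\[
LX(K)=\hocolim_{\Lambda^I\to K}X^I .
\]
As usual, we compute this homotopy Kan extension as the ordinary Kan extension of a projectively
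cofibrant replacement of $X$, chosen once and for all. Thus $LX$ is an ordinary functor from cyclic
sets to $\Cb$, and $LX(\Lambda^I)\simeq X^I$. We need one general property of it, the universal
property of presheaves \cite[5.1.5.5, 5.1.5.6]{HTT}; see \cite[1.3.4.23, 1.3.4.24]{HA} for the
translation to model categories.
\begin{enumerate}
\item[(H)] On underlying $\infty$-categories, $LX$ extends to a functor on cyclic spaces which
preserves homotopy colimits. Homotopy colimits of cyclic spaces are formed levelwise.
\end{enumerate}

\begin{defi}
An injection $K\to K'$ of cyclic sets is \emph{$X$-anodyne} if $LX(K)\to LX(K')$ is a weak
equivalence. We call $X$ \emph{$2$-coSegal} if \eqref{eq:cutmap} is $X$-anodyne for every cut, that
is, if $X^I$ is the homotopy pushout of $X^{I'}\leftarrow X^{I'\cap I''}\to X^{I''}$.
\end{defi}

This is the form of the condition used in \cite{DA1}. The definition in \cite{DK} asks for the
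corresponding property for all triangulations of a polygon. It implies ours, as one sees by
triangulating both halves of a cut, and the converse follows by induction.

\begin{prop}\label{prop:formal}
\textup{(a)} The $X$-anodyne maps are closed under composition and under pushout along any map. If
$K_n\subset K'_n$ are $X$-anodyne and both sides increase with $n$, then
$\bigcup K_n\subset\bigcup K'_n$ is $X$-anodyne.

\textup{(b)} Let a group $\pi$ act on a cyclic set $K'$, preserving a cyclic subset $K$ and acting
freely on the simplices outside $K$. If $K\subset K'$ is $X$-anodyne, then so is $K/\pi\subset K'/\pi$.
\end{prop}

\begin{proof}
(a) Pushouts of sets along an injection and increasing unions of sets are homotopy colimits, so (H)
applies.

(b) Consider the square of cyclic spaces comparing homotopy orbits with orbits:
\begin{equation}\label{eq:orbits}
\vcenter{\xymatrix{
K_{h\pi}\ar[r]\ar[d] & K'_{h\pi}\ar[d]\\
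K/\pi\ar[r] & K'/\pi .
}}
\end{equation}
At each level, $K'$ is the disjoint union of $K$ and a free $\pi$-set $F$, and $F_{h\pi}\to F/\pi$ is
a weak equivalence. So the square is a homotopy pushout, and by (H) it remains one after applying
$LX$. Again by (H), the top arrow becomes $LX(K)_{h\pi}\to LX(K')_{h\pi}$, which is a weak
equivalence. Hence the bottom arrow becomes a weak equivalence too.
\end{proof}

\section{Loop factorizations}

\subsection{The cocyclic dg-category \texorpdfstring{$\E$}{E}}

We recall the definition of $\E^I$ from \cite{DK}. An object is a pair of paths
$\varphi\colon x_1\to x_0$ and $\psi\colon x_0\to x_1$ in $\Q^I$ with $\psi\varphi=w_{x_1}$ and
$\varphi\psi=w_{x_0}$. We regard it as the $\ZZ/2$-graded object $x_0\oplus x_1$ of the additive
$\kk$-linear envelope of $\Q^I$, equipped with the odd endomorphism $\delta=\varphi+\psi$. The
Hom-complexes consist of all maps $g\colon x_0\oplus x_1\to x'_0\oplus x'_1$ in this envelope, with
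\[
dg=\delta' g-(-1)^{|g|}g\,\delta .
\]
Since $w$ commutes with all paths, $d^2=0$. The construction uses only $\Q^I$ and $w$, so it defines a
cocyclic object $\E\colon\Lambda\to\dgcatt$.

To compute with it, number $I=\{0,\dots,n\}$ in cyclic order, starting anywhere. Record a path by the
monomial $t^s$, where $s$ is the number of times it runs through the arrow $n\to0$. In the linear
envelope of $\Q^I$ we then have
\[
\Hom(i,j)=\begin{cases}\kk[t], & i\le j,\\ t\,\kk[t], & i>j,\end{cases}
\]
composition is multiplication, and $w=t$. An object of $\E^I$ has $(\varphi,\psi)=(1,t)$ or $(t,1)$.
The objects of the first kind are
\[
E_{ij}=(x_1=i,\ x_0=j,\ \varphi=1,\ \psi=t),\qquad i\le j .
\]
Those of the second kind arise by exchanging $x_0$ and $x_1$. They are shifts of the $E_{ij}$, by the
closed odd isomorphism with components $1$ and $-1$. For $i\le i'$ and $j\le j'$, let
$u\colon E_{ij}\to E_{i'j'}$ be the closed even map with both components equal to $1$.

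\subsection{Cutting a polygon}

Let $n\geq1$. Denote by $A^I$ the $\kk$-linear path category of the quiver $1\to2\to\dots\to n$, in
even degree with zero differential. Define $r_I\colon A^I\to\E^I$ by sending $i$ to $E_{0i}$ and each
arrow to $u$.

\begin{prop}\label{prop:An}
The dg-functor $r_I$ is a Morita equivalence.
\end{prop}

\begin{proof}
We check the conditions of (D2). Let $i,j\ge1$. An even map $E_{0i}\to E_{0j}$ is a pair $(a,b)$ with
$a\in\Hom(0,0)=\kk[t]$ and $b\in\Hom(i,j)$. An odd map is a pair $(c,e)$ with $c\in\Hom(0,j)=\kk[t]$
and $e\in\Hom(i,0)=t\,\kk[t]$. The differential is
\[
d(a,b)=\bigl(a-b,\ t(b-a)\bigr),\qquad d(c,e)=(tc+e,\ tc+e).
\]
An odd cocycle has the form $(c,-tc)$, and is the differential of the even map $(c,0)$. The even
cocycles are the pairs $(b,b)$, and such a pair is exact precisely when $t$ divides $b$. The cohomology
is therefore $\Hom(i,j)/t\,\kk[t]$, in even degree. It has basis $u$ for $i\le j$ and vanishes for
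$i>j$. So $r_I$ is a quasi-isomorphism on Hom-complexes.

Each $E_{ii}$ is contractible, because its identity is the differential of the odd map
$1\colon x_0\to x_1$. For $0<i<j$, consider
\[
0\lra E_{0i}\xrightarrow{(u,u)}E_{0j}\oplus E_{ii}\xrightarrow{(u,-u)}E_{ij}\lra0 .
\]
The composite is zero. In each parity, the first map is an isomorphism onto one summand of the middle
term after projection, and the second map restricts to an isomorphism on the other summand. So the
sequence is split exact once the $\delta$'s are forgotten, and it gives a short exact sequence of
representable dg-modules. Thus $E_{ij}$ is a cone of $E_{0i}\to E_{0j}$ in $D(\E^I)$. The remaining
objects are shifts of those already treated.
\end{proof}

\begin{prop}\label{prop:cosegal}
The cocyclic object $\E$ is $2$-coSegal.
\end{prop}

\begin{proof}
Given a cut, number $I$ as in \eqref{eq:cut}. The four sets $I'\cap I''$, $I'$, $I''$, $I$ all contain
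$0$, and we start the numbering of each of them there. The four functors $r$ then commute with the
inclusions. By Proposition \ref{prop:An}, we may replace the square of categories $\E$ by the square
of path categories of the quivers
\[
\xymatrix{
\{m\}\ar[r]\ar[d] & \{m\to\dots\to n\}\ar[d]\\
\{1\to\dots\to m\}\ar[r] & \{1\to\dots\to n\}.
}
\]
This square is a pushout. By (D1) its terms are cofibrant and its arrows are cofibrations, so it is a
homotopy pushout.
\end{proof}

\section{The cyclic set of ideal polygons}

\subsection{Background on marked surfaces}

A \emph{stable marked surface} $(S,M)$ is a compact connected oriented smooth surface $S$ with a
nonempty finite subset $M$ meeting every boundary component. Spheres with $|M|\le2$ and disks with
$M\subset\partial S$, $|M|\le 2$ are excluded, so that ideal triangulations exist \cite[\S2]{FST}. The
mapping class group $\MCG(S,M)$ is the group of isotopy classes of orientation preserving
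diffeomorphisms of the pair $(S,M)$.

We work on the real blowup $S_M$, the compact surface obtained by replacing each marked point with its
circle or interval of tangent directions. We call these circles and intervals \emph{cusps}. A
\emph{tessellation} $\Tc$ is a finite set of disjoint arcs in $S_M$ with ends on the cusps, including
the segments of $\partial S$, which cuts $S_M$ into \emph{tiles}. A tile is a closed disk whose
boundary consists of $r\ge3$ \emph{sides}, which are copies of arcs, alternating with $r$
\emph{corners}, which are intervals in cusps. Two sides of a tile may lie on the same arc, and several
corners on the same cusp. Triangulations are the tessellations with $r=3$ for all tiles.

Let $V(\sigma)$ be the set of corners of a tile $\sigma$, cyclically ordered by the orientation, and
let $V(a)$ be the set of the two ends of an arc $a$. The \emph{cyclic membrane} $\Lambda^\Tc$ is the
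colimit of the diagram formed by all $\Lambda^{V(a)}$ and $\Lambda^{V(\sigma)}$, with one inclusion
$\Lambda^{V(a)}\to\Lambda^{V(\sigma)}$ for each side of $\sigma$ lying on $a$. The dg-category studied
in \cite{DK} is
\[
L\E^\Tc=L\E(\Lambda^\Tc).
\]

We write $\Tc\le\Tc'$ if the tessellation $\Tc'$ is obtained from $\Tc$ by erasing arcs. The inclusions
of tiles then define a \emph{contraction} $c\colon\Lambda^\Tc\to\Lambda^{\Tc'}$. A flip is a zigzag
$\Tc\le\Tc''\ge\Tc'$ which erases a diagonal of a quadrilateral and inserts the other one. An
orientation preserving diffeomorphism $f$ of $(S,M)$ gives an isomorphism
$f_*\colon\Lambda^\Tc\to\Lambda^{f\Tc}$. In \cite{DK}, tessellations are encoded by their dual
\emph{spanning graphs}, and erasing an arc contracts an edge. Bivalent vertices of such a graph do not
change its membrane and may be ignored.

\subsection{The Farey set}\label{subsec:farey}

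Let $\widetilde S\to S_M$ be a universal cover, with deck group $\pi$. This group is free, since $S_M$
has nonempty boundary. The \emph{Farey set} $P$ is the set of connected components of the preimage of
the cusps. The facts about $P$ that we need are classical, and we include their proofs.

Lift a tessellation $\Tc$ to $\widetilde S$. The group $\pi$ permutes the lifted tiles, arcs and sides
freely. The dual graph, with a vertex for each lifted tile and an edge for each lifted interior arc,
is a deformation retract of $\widetilde S$. It is therefore a locally finite tree. List the lifted
tiles as a finite or infinite sequence $\sigma_1,\sigma_2,\dots$ in order of their distance from a
root, and put $D_n=\sigma_1\cup\dots\cup\sigma_n$.

Since the dual graph is a tree and the arcs are disjoint, $\sigma_{n+1}$ meets $D_n$ in exactly one
side $a_n$. By induction, $D_n$ is a disk whose boundary consists of alternating sides and corners. Let
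$P_n$ be its cyclically ordered set of corners. Attaching $\sigma_{n+1}$ prolongs the two corners at the
ends of $a_n$ and inserts the other corners of $\sigma_{n+1}$ between them. It never joins two corners
of $D_n$. Therefore
\begin{equation}\label{eq:exhaust}
P=\bigcup_n P_n,\qquad\text{and $P_{n+1}=P_n\cup V(\sigma_{n+1})$ is a cut with intersection $V(a_n)$.}
\end{equation}
In particular, $P$ acquires a cyclic order which restricts to the given one on every $V(\sigma_n)$.

\begin{prop}\label{prop:farey}
\textup{(a)} The cyclic order on $P$ is independent of $\Tc$ and of the list of tiles. It is preserved
by every orientation preserving homeomorphism of $\widetilde S$ which permutes the elements of $P$.

\textup{(b)} A nontrivial element of $\pi$ fixes at most one element of $P$.
\end{prop}

\begin{proof}
(a) Let $p,q,r\in P$ be distinct. A \emph{tripod} is an embedded letter Y in $\widetilde S$ whose feet
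lie on $p$, $q$, $r$ and which otherwise avoids the boundary. Tripods exist, because $p,q,r$ are
corners of some disk $D_n$. Any tripod is compact, so for large $n$ it lies in $D_n$ and meets
$\partial D_n$ only in its feet. In an oriented disk, the cyclic order of the feet along the boundary
equals that of the legs around the center. So the order of $p,q,r$ can be read off from any tripod,
using only the orientation of $\widetilde S$. This proves both claims.

(b) Each $p\in P$ is connected, so the tiles meeting it span a subtree $\Gamma_p$ of the dual tree.
For $p\ne q$, let $Z$ be the set of vertices of $\Gamma_p$ nearest to $\Gamma_q$. If the two subtrees
are disjoint, $Z$ has one element. Otherwise $Z$ consists of the tiles having both $p$ and $q$ as
corners. There are at most two of these, since by \eqref{eq:exhaust} the tiles of each $D_n$ are
arranged as in a convex polygon dissected by diagonals. If $g\in\pi$ fixes $p$ and $q$, it permutes
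$Z$, so $g^2$ preserves a tile. Hence $g^2=1$, and $g=1$ because $\pi$ is free.
\end{proof}

\subsection{From a marked surface to a cyclic set}\label{subsec:intrinsic}

\begin{defi}
The \emph{cyclic set of ideal polygons} of $(S,M)$ is $\Lambda^{(S,M)}=\Lambda^P/\pi$.
\end{defi}

An orientation preserving diffeomorphism $f$ of $(S,M)$ lifts to a homeomorphism of $\widetilde S$
which normalizes $\pi$ and is unique up to $\pi$. By Proposition \ref{prop:farey}(a), the lift acts on
$\Lambda^P$. The induced automorphism of $\Lambda^P/\pi$ does not depend on the lift, and is therefore
multiplicative in $f$. If $f$ is isotopic to the identity, lifting the isotopy gives a lift of $f$
which fixes every element of $P$. So $\MCG(S,M)$ acts on $\Lambda^{(S,M)}$. Likewise, two universal
covers give canonically isomorphic cyclic sets.

Let $\Tc$ be a tessellation. A lift of a tile $\sigma$ embeds $V(\sigma)$ in $P$, and the composite
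$\Lambda^{V(\sigma)}\to\Lambda^P\to\Lambda^P/\pi$ does not depend on the lift. The same holds for arcs.
These maps are compatible with the inclusions of sides, and so define
\[
\iota_\Tc\colon\Lambda^\Tc\lra\Lambda^{(S,M)} .
\]
An isotopy of $\Tc$ keeps each lifted corner on the same element of $P$, so it does not change
$\iota_\Tc$. Checking on each tile, we also find the equalities
\begin{equation}\label{eq:natural}
\iota_{\Tc'}\circ c=\iota_\Tc\quad\text{for }\Tc\le\Tc',\qquad\qquad
f\circ\iota_\Tc=\iota_{f\Tc}\circ f_* .
\end{equation}

\begin{thm}\label{thm:anodyne}
For every $2$-coSegal object $X$ and every tessellation $\Tc$, the map $\iota_\Tc$ is $X$-anodyne.
\end{thm}

\begin{proof}
Use the notation of \S\ref{subsec:farey}. Let $K_n$ be the cyclic membrane glued from
$\sigma_1,\dots,\sigma_n$, so that $K=\bigcup K_n$ is the membrane of the lifted tessellation. We show
by induction that $K_n\to\Lambda^{P_n}$ is $X$-anodyne. For $n=1$ it is the identity. For $n+1$ it
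factors as
\[
K_{n+1}=K_n\sqcup_{\Lambda^{V(a_n)}}\Lambda^{V(\sigma_{n+1})}
\lra\Lambda^{P_n}\sqcup_{\Lambda^{V(a_n)}}\Lambda^{V(\sigma_{n+1})}
\lra\Lambda^{P_{n+1}} .
\]
The first arrow is a pushout of $K_n\to\Lambda^{P_n}$, and the second is the map \eqref{eq:cutmap} for
the cut \eqref{eq:exhaust}. Proposition \ref{prop:formal}(a) completes the induction, and shows that
the union $K\to\Lambda^P$ is $X$-anodyne as well.

This injection is $\pi$-equivariant. Every element of $P$ is a corner of a tile, so a simplex outside
$K$ has at least two points in its support. By Proposition \ref{prop:farey}(b), its stabilizer is
trivial. Proposition \ref{prop:formal}(b) now shows that $K/\pi\to\Lambda^P/\pi$ is $X$-anodyne.

Finally, $\pi$ permutes the lifted tiles, arcs and sides freely, and their orbits are the tiles, arcs
and sides of $\Tc$. Since passing to orbits commutes with colimits, $K/\pi=\Lambda^\Tc$, and the map
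just obtained is $\iota_\Tc$.
\end{proof}

\begin{cor}\label{cor:general}
For every $2$-coSegal object $X$, the group $\MCG(S,M)$ acts on $LX(\Lambda^{(S,M)})$ by automorphisms
in $\Cb$. Each $\iota_\Tc$ induces a weak equivalence $LX(\Lambda^\Tc)\to LX(\Lambda^{(S,M)})$, and
these weak equivalences satisfy \eqref{eq:natural} in $\Cb$.
\end{cor}

\begin{proof}
Apply the functor $LX$ and Theorem \ref{thm:anodyne}.
\end{proof}

Since $\Cb$ may be the opposite of a combinatorial model category, this also covers the cyclic
$2$-Segal objects of \cite[\S3.4]{DK}.

\section{Application: Fukaya categories}

\subsection{Independence of the triangulation}

\begin{defi}
The \emph{topological coFukaya category} of $(S,M)$ is $\F^{(S,M)}=L\E(\Lambda^{(S,M)})$.
\end{defi}

We keep the symbols $\iota_\Tc$, $c$ and $f_*$ for the dg-functors induced by these maps of cyclic
sets. The following is the main theorem of \cite{DK}, with the action made strict.

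\begin{thm}\label{thm:main}
Let $(S,M)$ be a stable marked surface.
\begin{enumerate}
\item[\textup{(a)}] For every tessellation $\Tc$, and in particular for every triangulation, the
dg-functor
\[
\iota_\Tc\colon\ L\E^\Tc=\hocolim_{\Lambda^I\to\Lambda^\Tc}\E^I\lra\F^{(S,M)}
\]
is a Morita equivalence.
\item[\textup{(b)}] For any $\Tc$ and $\Tc'$, the space of morphisms $L\E^\Tc\to L\E^{\Tc'}$ over
$\F^{(S,M)}$ is contractible and consists of Morita equivalences. These spaces are closed under
composition and contain the contractions. In particular, every chain of flips, contractions and
inverse contractions from $\Tc$ to $\Tc'$ induces the same isomorphism
$\phi_{\Tc',\Tc}=\iota_{\Tc'}^{-1}\iota_\Tc$ in $\Hmot$.
\item[\textup{(c)}] The group $\MCG(S,M)$ acts on $\F^{(S,M)}$ by dg-automorphisms. The resulting
homotopy coherent action on $L\E^\Tc$ is given in $\Hmot$ by $f\mapsto\phi_{\Tc,f\Tc}\circ f_*$.
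\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{prop:cosegal}, Corollary \ref{cor:general} applies to $\E$. This gives (a) and the
action in (c). The formula in (c) is the second equality in \eqref{eq:natural}.

The spaces in (b) are the mapping spaces of the $\infty$-category of objects over $\F^{(S,M)}$, so
they compose. The one from $\Tc$ to $\Tc'$ is the homotopy fiber at $\iota_\Tc$ of
\[
\Map(L\E^\Tc,L\E^{\Tc'})\lra\Map(L\E^\Tc,\F^{(S,M)}).
\]
By (a), this map is a weak equivalence, so the fiber is contractible. Its points are equivalences by
the two-out-of-three property. The first equality in \eqref{eq:natural} makes each contraction a
morphism over $\F^{(S,M)}$.
\end{proof}

\begin{rem}
In \cite{DK}, the symbol $\F^{(S,M)}$ denotes the colimit in $\Hmot$ of the $L\E^\Tc$ over the poset of
isotopy classes of tessellations. Our category has this universal property. Indeed, the $\iota_\Tc$
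form a cocone of isomorphisms, and such a cocone on a connected diagram is a colimit. The poset is
connected because every tessellation can be refined to a triangulation, and any two triangulations are
related up to isotopy by flips (\cite{Hatcher}, \cite[Prop.~3.8]{FST}). For the same reason, the
$\phi_{\Tc',\Tc}$ are the only transitive system of isomorphisms extending the contractions. By (c),
the two actions of $\MCG(S,M)$ agree. Connectedness is used only in this comparison of definitions,
and no knowledge of the relations among flips is needed anywhere.
\end{rem}

\subsection{Fukaya categories with coefficients}

For a perfect $2$-periodic dg-category $\Ac$, the \emph{topological Fukaya category with coefficients
in $\Ac$} is $\F(S,\Ac)=\IRHom(\F^{(S,M)},\Ac)$. The dg-category of systems of exact triangles of shape
$\Tc$ in $\Ac$ is, by definition, $\IRHom(L\E^\Tc,\Ac)$.

\begin{cor}\label{cor:coefficients}
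The dg-category $\F(S,\Ac)$ carries a homotopy coherent action of $\MCG(S,M)$. For every $\Tc$,
restriction along $\iota_\Tc$ is a Morita equivalence
\[
\F(S,\Ac)\overset{\simeq}{\lra}\IRHom(L\E^\Tc,\Ac)\simeq
\holim_{\Lambda^I\to\Lambda^\Tc}\IRHom(\E^I,\Ac),
\]
compatible with contractions and with the action. Between the categories attached to two
tessellations, the space of equivalences under $\F(S,\Ac)$ is contractible. The same statements hold
for the classifying spaces $\Map(L\E^\Tc,\Ac)$.
\end{cor}

\begin{proof}
Apply $\IRHom(-,\Ac)$, using (D3), or $\Map(-,\Ac)$ to Theorem \ref{thm:main}. Contractibility follows
as in part (b) of that theorem.
\end{proof}

\begin{rem}
For $\Ac=\Perf^{(2)}_\kk$, the terms of the homotopy limit are written in \cite{DK} as
$\E_I=(\E^{I^*})^{\mathrm{op}}$, where $I^*$ is the set of arrows of the cycle $I$. This local
identification, from \cite[\S2.5]{DK}, can be checked as follows. Label each arrow by its target, so
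that $I^*=I$. The cyclic dual of $f\colon\Q^I\to\Q^J$ is then its left adjoint $f^*$. The adjunction
bijections $\Hom(f^*j,i)=\Hom(j,fi)$ commute with $w$, which determines them uniquely, so they are
compatible with composition in $\Lambda$. They give
$\Hom_{\E^I}(f^*y,x)=\Hom_{\E^J}(y,fx)$. By \cite{Toen}, $\IRHom(\E^I,\Perf^{(2)}_\kk)$ is the derived
dg-category of left $\E^I$-modules with finite-dimensional cohomology at each object, and $f$ acts by
restriction. Thus $y\mapsto\Hom(y,-)$ is a map of cyclic objects
\[
\E_\bullet\lra\IRHom(\E^\bullet,\Perf^{(2)}_\kk).
\]
It is a levelwise Morita equivalence by Proposition \ref{prop:An}, since over a linear quiver the
modules with finite-dimensional cohomology are exactly the perfect ones. So Corollary
\ref{cor:coefficients} includes the descent formula
$\F(S,\Perf^{(2)}_\kk)\simeq\holim_{\Lambda^I\to\Lambda^\Tc}\E_I$ of \cite[\S4.1]{DK}.
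\end{rem}

\end{document}
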